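\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}
\title[Modified scattering for 2d semi-relativistic Hartree equations]{A short proof of modified scattering for two dimensional semi-relativistic Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the semi-relativistic Hartree equation with Coulomb potential in the plane. Kwon, Lee and Yang proved that they decay like free waves and scatter after a logarithmic phase correction. We give a short proof of their theorem, under weaker assumptions on the data. It uses no dyadic decomposition and no analysis of the cubic resonance function. An explicit algebraic identity gives extra decay for the gradient of the density. This yields one weighted $L^1$ bound for the Fourier transform of the potential, which serves both in the energy estimate and in the asymptotic analysis.
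\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and previous results}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
-i\p_tu+\sqrt{1-\Delta}\,u&=\lam\big(|x|^{-1}*|u|^2\big)u &&\text{in }\R\times\R^2,\\
u(0,\cdot)&=u_0&&\text{in }\R^2,
\end{aligned}\right.
\end{equation}
where $u$ is complex valued and $\lam\in\R$. Its three dimensional counterpart is the boson star equation. For well-posedness in Sobolev spaces, see Lenzmann \cite{Le} and Cho and Ozawa \cite{CO}.

The Coulomb potential generated by a free wave has size $t^{-1}$, which just fails to be integrable in time. One therefore expects small solutions to approach free waves only after their phase has been corrected by a term of size $\log t$. This behavior is called \emph{modified scattering}. For Schr\"odinger equations it goes back to Ozawa \cite{Oz} and to Hayashi and Naumkin \cite{HN}. Kato and Pusateri \cite{KP} gave a proof in Fourier space by the space-time resonance method. Other approaches to the Schr\"odinger--Hartree equation can be found in \cite{VH,NY,PX}.

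For the nonlocal operator $\sqrt{1-\Delta}$, modified scattering was proved by Pusateri \cite{Pu} in three dimensions and by Kwon, Lee and Yang \cite{KLY} in two, where the slower decay of free waves causes additional difficulty. The proof in \cite{KLY} uses Littlewood--Paley decompositions in the decay estimate and in the energy estimates. It obtains the asymptotics from a trilinear oscillatory integral, localized with five dyadic parameters. Lee and Yang \cite{LY} recently extended this method to the two dimensional Dirac--Hartree equation. We know of no other proof for \eqref{eq:main}, and our purpose is to give a simpler one.

\subsection{Main results and ideas}
Throughout, $\rho\in C_0^\infty(B(0,2))$ is a fixed real function equal to $1$ on the unit ball.

\begin{thm}\label{thm:main}
Let $n\ge100$ and $k=\frac n4$. There is $\overline{\ve_0}>0$ with the following property. If $0<\ve_0\le\overline{\ve_0}$ and
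\begin{equation}\label{eq:data}
\|u_0\|_{H^n}+\big\||x|^2u_0\big\|_{L^2}\le\ve_0,
\end{equation}
then \eqref{eq:main} has a unique global solution $u\in C(\R;H^n)$, and
\begin{equation}\label{eq:decay}
\|u(t)\|_{W^{6,\infty}}\les\ve_0\bra t^{-1}.
\end{equation}
Moreover, there is $u_\infty\in L^2$ such that, for all $t\ge0$,
\begin{equation}\label{eq:scat}
\Big\|\bra\xi^k\F\big[u(t)-e^{iB(t,D)}e^{-it\bra D}u_\infty\big]\Big\|_{L^\infty_\xi}\les\ve_0\bra t^{-\frac15},
\end{equation}
where
\begin{equation}\label{eq:B}
B(t,\xi)=\frac{\lam}{(2\pi)^2}\int_0^t\left(\int_{\R^2}\left|\frac{\xi}{\bra\xi}-\frac{\sigma}{\bra\sigma}\right|^{-1}|\wh u(s,\sigma)|^2\,d\sigma\right)\frac{\rho(s^{-\frac2n}\xi)}{\bra s}\,ds.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{KLY}. That theorem takes $n\ge1000$ and $k=\frac n{100}$, and assumes
\[
\|u_0\|_{H^n}+\|\bra x^2u_0\|_{H^2}+\|\bra\xi^k\wh{u_0}\|_{L^\infty}\le\ve_0,
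\]
which implies \eqref{eq:data}. It gives \eqref{eq:decay} in $L^\infty$, and \eqref{eq:scat} with the same phase $B$ and a rate $\bra t^{-\de}$, $0<\de<\frac1{100}$. Our exponents are chosen for convenience.
\end{rem}

To describe the proof, put
\[
\mu=|u|^2,\qquad V=|x|^{-1}*\mu,\qquad g(t,\xi)=e^{it\bra\xi}\wh u(t,\xi),\qquad v(\xi)=\frac{\xi}{\bra\xi}.
\]
Then $\wh V(\eta)=2\pi|\eta|^{-1}\wh\mu(\eta)$. With $\phi(\xi,\eta)=\bra\xi-\bra{\xi-\eta}$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:g}
\p_tg(t,\xi)=i\lam e^{it\bra\xi}\wh{Vu}(t,\xi)
=\frac{i\lam}{(2\pi)^2}\int_{\R^2}e^{it\phi(\xi,\eta)}\wh V(t,\eta)g(t,\xi-\eta)\,d\eta.
\end{equation}
We regard this as a linear equation for $g$ with potential $V$, and never expand it into a trilinear integral. The proof has three parts.

First, we deduce the decay of $u$ from bounds on $g$. We integrate by parts with an operator that is regular at the stationary point, so that the stationary and non-stationary regions need not be separated.

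Second, we show that two derivatives of $g$ grow slowly in $L^2$. The main point is the identity
\[
\zeta-\sigma=A(\zeta,\sigma)\big(v(\zeta)-v(\sigma)\big),
\]
in which $A$ is an explicit smooth matrix of polynomial growth. It shows that $\|\nabla\mu\|_{L^2}$ decays almost like $t^{-2}$. By the Cauchy--Schwarz inequality, so does $\int|\eta|^{\theta}|\wh V|\,d\eta$ when $\theta$ is slightly less than $1$.

Third, this last bound allows us to replace $\phi$ by $v(\xi)\cdot\eta$ and $g(\xi-\eta)$ by $g(\xi)$ in \eqref{eq:g}, for all $\eta$ at once. Fourier inversion then gives
\begin{equation}\label{eq:ray}
\p_tg=i\lam V\big(t,tv(\xi)\big)g+O(t^{-\frac65}).
\end{equation}
Since $V$ is real, $g$ stays bounded, and the bootstrap closes. The formula \eqref{eq:B} follows by comparing $\mu$ with the density of free classical particles.

\subsection{Relation to earlier arguments}
The general scheme, with slowly growing weighted norms and a bounded profile, is that of \cite{HN,KP,Pu}. The vanishing of $\nabla_\xi\phi$ at $\eta=0$ was exploited in \cite{Pu}. That the worst term in two dimensions is controlled by extra decay of $\nabla\mu$ in $L^2$, obtained by integration by parts, is an idea of \cite{KLY}, where it is carried out on dyadic pieces. An algebraic identity relating multipliers to derivatives of the phase also plays a role in \cite{LY}.

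The reduction \eqref{eq:ray} follows Nguyen and You \cite{NY}, who used the potential along free rays for the three dimensional Schr\"odinger--Hartree equation. There the decay of $\|\mu\|_{L^2}$ suffices to bound the error, which is not the case in the plane. The proof of Proposition \ref{prop:decay} uses standard stationary phase devices (compare \cite{ABZ}), and Lemma \ref{lem:mult} is a simple case of the separation of variables of Coifman and Meyer \cite{CM}.

Our contribution is the global identity above, the resulting bound on $\wh V$, and their use to remove all dyadic and trilinear analysis. No result of the papers just mentioned is used in the proof.

\subsection*{Notations}
\begin{itemize}
\item $\F w(\xi)=\wh w(\xi)=\int e^{-ix\cdot\xi}w(x)\,dx$, $D=-i\nabla$ and $\bra x=(1+|x|^2)^{1/2}$. Integrals are over $\R^2$ unless indicated, and $\|\cdot\|_p$ is the $L^p(\R^2)$ norm.
\item Implicit constants depend only on $n$, $\lam$ and $\rho$ (and on $\alpha$ in bounds for $\p^\alpha$). We often omit the time variable.
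\item The map $v$ is bounded together with all its derivatives. It is a diffeomorphism of $\R^2$ onto the unit disc, and $\det\nabla v(\xi)=\bra\xi^{-4}$.
\item We use the Sobolev embeddings of $H^2(\R^2)$ into $W^{1,4}$ and into the H\"older spaces $C^\theta$, $0<\theta<1$, and Agmon's inequality $\|h\|_\infty^2\les\|h\|_2\|h\|_{H^2}$. The only other quoted estimate is the product rule \eqref{eq:KP}.
\end{itemize}

\section{Time decay estimates}
Fix $n\ge100$, $k=\frac n4$ and $\de_0=\frac1{100}$. We measure profiles in the Banach space $X$ with norm
\[
\|g\|_X=\|\bra\xi^ng\|_2+\|\nabla^2g\|_2 .
\]
Thus \eqref{eq:data} gives $\|\wh{u_0}\|_X\les\ve_0$. We have
\begin{equation}\label{eq:embed}
\|g\|_{H^2}+\|\bra\xi^2\nabla g\|_2+\|\bra\xi^{\frac n2}g\|_\infty\les\|g\|_X .
\end{equation}
The first bound is clear. The second follows from
\[
\int\bra\xi^4|\nabla g|^2=-\operatorname{Re}\int\bra\xi^4\,\overline g\,\Delta g+\frac12\int\big(\Delta\bra\xi^4\big)|g|^2 .
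\]
For the third, Agmon's inequality applied to $\rho(\cdot-\xi)g$ gives $|g(\xi)|^2\les\bra\xi^{-n}\|g\|_X^2$.

The \emph{a priori assumption} is that $u$ solves \eqref{eq:main} on $[0,T]$ with data satisfying \eqref{eq:data}, that $g\in C^1([0,T];X)$, and that
\begin{equation}\label{eq:apriori}
\|u(t)\|_{H^2}+\bra t\|u(t)\|_{W^{6,\infty}}\le\ve_0^{1/2}\qquad\text{for }0\le t\le T.
\end{equation}
Here $\ve_0$ is always small, independently of $T$. The following linear estimate will be used to improve \eqref{eq:apriori}.

\begin{prop}[Time decay]\label{prop:decay}
For $g\in X$ and $t\ge0$,
\[
\big\|e^{-it\bra D}\F^{-1}g\big\|_{W^{6,\infty}}\les\bra t^{-1}\|\bra\xi^{10}g\|_\infty+\bra t^{-\frac98}\|g\|_X .
\]
\end{prop}

\begin{proof}
The left side is $\les\|\bra\xi^6g\|_1\les\|\bra\xi^{10}g\|_\infty$, so we may assume $t\ge1$. Fix $x\in\R^2$, and set
\[
\psi(\xi)=x\cdot\xi-t\bra\xi,\qquad z(\xi)=t^{-\frac12}\nabla\psi(\xi)=t^{-\frac12}\big(x-tv(\xi)\big).
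\]
Let $R\ge1$, and let $h\in H^2$ be supported in $|\xi|\le2R$. Since $(1-it^{-1/2}z\cdot\nabla)e^{i\psi}=\bra z^2e^{i\psi}$, two integrations by parts give $\int e^{i\psi}h=\int e^{i\psi}L^2h$, where
\[
Lh=ah+b\cdot\nabla h,\qquad b=it^{-\frac12}\bra z^{-2}z,\qquad a=\bra z^{-2}+\nabla\cdot b .
\]
From $|\nabla z|+|\nabla^2z|\les t^{1/2}$ we get
\[
|b|\le t^{-\frac12}\bra z^{-1},\qquad|a|+|\nabla b|\les\bra z^{-2},\qquad|\nabla a|\les t^{\frac12}\bra z^{-3}+\bra z^{-2},
\]
and therefore
\[
|L^2h|\les\bra z^{-4}|h|+t^{-\frac12}\bra z^{-3}\big(|h|+|\nabla h|\big)+t^{-1}\bra z^{-2}|\nabla^2h| .
\]
The map $\xi\mapsto z$ is injective and $dz=t\bra\xi^{-4}d\xi$. Hence
\[
\big\|\bra z^{-1}\bra\xi^{-1}\big\|_{L^4_\xi}^4\le t^{-1}\int\bra z^{-4}\,dz=\pi t^{-1}.
\]
By H\"older's inequality and the embedding $H^2\subset W^{1,4}$,
\begin{align*}
\left|\int e^{i\psi}h\right|
&\les t^{-1}\|\bra\xi^4h\|_\infty+t^{-\frac54}\big\|\bra\xi^3(|h|+|\nabla h|)\big\|_4+t^{-\frac32}\|\bra\xi^2\nabla^2h\|_2\\
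&\les t^{-1}\|\bra\xi^4h\|_\infty+t^{-\frac54}R^3\|h\|_{H^2}.
\end{align*}
For $|\beta|\le6$, apply this to $h=\xi^\beta\rho(\xi/R)g$, and estimate $\xi^\beta g-h$ in $L^1$ by the Cauchy--Schwarz inequality. We obtain
\[
\left|\int e^{i\psi}\xi^\beta g\right|\les t^{-1}\|\bra\xi^{10}g\|_\infty+\big(t^{-\frac54}R^9+R^{7-n}\big)\|g\|_X .
\]
The choice $R=t^{1/72}$ proves the claim, since $n\ge100$.
\end{proof}

We also need one bilinear estimate. Its symbol is not required to be regular in the first variable, which lets us absorb the Coulomb singularity into it.

\begin{lemma}[Multiplier estimate]\label{lem:mult}
Let $s\in\{0,2\}$. Let $m(\eta,\sigma)$ be measurable and smooth in $\sigma$, with $|\p_\sigma^\alpha m(\eta,\sigma)|\les\bra\eta^s\bra\sigma^2$ for $|\alpha|\le4$. Then, for $w_1\in H^s$ and $w_2\in H^8$,
\[
\left\|\int m(\xi-\sigma,\sigma)\wh{w_1}(\xi-\sigma)\wh{w_2}(\sigma)\,d\sigma\right\|_{L^2_\xi}\les\|w_1\|_{H^s}\|w_2\|_{W^{6,\infty}} .
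\]
\end{lemma}

\begin{proof}
Replacing $w_1$ by $\bra D^sw_1$, we may take $s=0$. The function $\bra\sigma^{-6}m$ and its $\sigma$-derivatives of order at most $4$ are $O(\bra\sigma^{-4})$. By Fourier inversion in $\sigma$,
\[
m(\eta,\sigma)=\bra\sigma^6\int e^{iy\cdot\sigma}\kappa(\eta,y)\,dy,\qquad\text{with}\quad\sup_\eta|\kappa(\eta,y)|\les\bra y^{-4}.
\]
The function to be estimated is thus a constant times the Fourier transform of
\[
x\mapsto\int\big(\kappa(D,y)w_1\big)(x)\,\big((1-\Delta)^3w_2\big)(x+y)\,dy .
\]
By Plancherel's theorem, the integrand has $L^2_x$ norm $\les\bra y^{-4}\|w_1\|_2\|w_2\|_{W^{6,\infty}}$. Integrating in $y$ finishes the proof.
\end{proof}

\section{Weighted energy estimate}
This section is devoted to the following bounds for the profile and the potential.

\begin{prop}[Weighted energy estimate]\label{prop:energy}
Under the a priori assumption, for $0\le t\le T$,
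\begin{align}
\|g(t)\|_X+\bra t\|\p_tg(t)\|_X&\les\ve_0\bra t^{3\de_0},\label{eq:energy}\\
\int|\eta|^{1-\de_0}|\wh V(t,\eta)|\,d\eta&\les\ve_0\bra t^{-2+2\de_0}.\label{eq:Vhat}
\end{align}
\end{prop}

\subsection{Useful inequalities}
Splitting the convolution at a radius $R$ and optimizing in $R$ gives
\begin{equation}\label{eq:coulomb}
\big\||x|^{-1}*F\big\|_\infty\les\|F\|_1^{1/2}\|F\|_\infty^{1/2}.
\end{equation}
We recall the product rule \cite[Theorem 1]{GO}:
\begin{equation}\label{eq:KP}
\big\||D|^n(w_1w_2)\big\|_2\les\|w_1\|_\infty\big\||D|^nw_2\big\|_2+\big\||D|^nw_1\big\|_2\|w_2\|_\infty .
\end{equation}
It extends by approximation from Schwartz functions to all $w_j$ with $\wh{w_j}\in L^1$ and $|\xi|^n\wh{w_j}\in L^2$. Let $w_1,w_2,w_3\in H^n$ and $W=|x|^{-1}*(w_1\overline{w_2})$. Since $|D|^nW=2\pi|D|^{n-1}(w_1\overline{w_2})$, two applications of \eqref{eq:KP} give
\begin{equation}\label{eq:tame}
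\|Ww_3\|_{H^n}\les\|W\|_\infty\|w_3\|_{H^n}+\big(\|w_1\|_\infty\|w_2\|_{H^n}+\|w_1\|_{H^n}\|w_2\|_\infty\big)\|w_3\|_\infty .
\end{equation}

The next lemma says that one derivative of the density gains a factor $t^{-1}$.

\begin{lemma}\label{lem:density}
Let $g\in X$, $t\ge0$, $u=e^{-it\bra D}\F^{-1}g$ and $\mu=|u|^2$. Then
\[
t\|\nabla\mu\|_2\les\big(\|\bra\xi^2g\|_2+\|\bra\xi^2\nabla g\|_2\big)\|u\|_{W^{6,\infty}} .
\]
\end{lemma}

\begin{proof}
Define the $2\times2$ matrix
\[
A(\zeta,\sigma)=\bra\zeta I+\frac{\bra\zeta^2\bra\sigma^2}{\bra\zeta+\bra\sigma}\,v(\sigma)\big(v(\zeta)+v(\sigma)\big)^{\mathsf T}.
\]
This matrix and all its derivatives are $O(\bra\zeta^2\bra\sigma^2)$. Because $|v(\zeta)|^2-|v(\sigma)|^2=\bra\sigma^{-2}-\bra\zeta^{-2}$, we have
\begin{equation}\label{eq:identity}
A(\zeta,\sigma)\big(v(\zeta)-v(\sigma)\big)=\bra\zeta\big(v(\zeta)-v(\sigma)\big)+\big(\bra\zeta-\bra\sigma\big)v(\sigma)=\zeta-\sigma .
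\end{equation}
Now write $\zeta=\sigma+\eta$ in the formula
\begin{equation}\label{eq:muhat}
\wh\mu(\eta)=\frac1{(2\pi)^2}\int e^{-it(\bra{\sigma+\eta}-\bra\sigma)}g(\sigma+\eta)\overline{g(\sigma)}\,d\sigma .
\end{equation}
By \eqref{eq:identity}, multiplying the exponential by $t\eta$ is the same as applying $iA\nabla_\sigma$ to it. We integrate by parts and put $\wh{u_l}=e^{-it\bra\xi}\p_lg$ for $l=1,2$. This gives
\begin{align*}
t\eta_j\wh\mu(\eta)=\frac{-i}{(2\pi)^2}\sum_{l=1}^2\int\Big[&A_{jl}\,\wh{u_l}(\zeta)\overline{\wh u(\sigma)}+A_{jl}\,\wh u(\zeta)\overline{\wh{u_l}(\sigma)}\\
&+\big((\p_{\zeta_l}+\p_{\sigma_l})A_{jl}\big)\wh u(\zeta)\overline{\wh u(\sigma)}\Big]\,d\sigma .
\end{align*}
After the substitution $\sigma\to-\sigma$, each term has the form in Lemma \ref{lem:mult}, with $s=2$ and output frequency $\eta$. The bounds on $A$ are symmetric in $\zeta$ and $\sigma$. We may therefore always put a factor $u$ or $\overline u$ in $W^{6,\infty}$ and the other factor in $H^2$. Since $\|u_l\|_{H^2}\les\|\bra\xi^2\nabla g\|_2$, the lemma follows.
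\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
By \eqref{eq:apriori} and the Leibniz rule, $\|\mu\|_{W^{2,1}}\les\ve_0$ and $\|\mu\|_{W^{2,\infty}}\les\ve_0\bra t^{-2}$. Hence, by \eqref{eq:coulomb} and interpolation,
\begin{equation}\label{eq:basic}
\|V\|_{W^{2,\infty}}+\|\mu\|_{H^2}\les\ve_0\bra t^{-1}.
\end{equation}
For a symbol $q(\xi,\eta)$, set
\[
\T[q,h](\xi)=\frac{i\lam}{(2\pi)^2}\int e^{it\phi(\xi,\eta)}q(\xi,\eta)\wh V(\eta)h(\xi-\eta)\,d\eta ,
\]
and let $\phi_j=\p_{\xi_j}\phi=v_j(\xi)-v_j(\xi-\eta)$. Differentiating \eqref{eq:g}, we find
\begin{align}
\p_t\p_jg&=\T[1,\p_jg]+it\,\T[\phi_j,g],\label{eq:d1}\\
\p_t\p_j\p_lg&=\T[1,\p_j\p_lg]+it\big(\T[\phi_j,\p_lg]+\T[\phi_l,\p_jg]+\T[\p_{\xi_l}\phi_j,g]\big)-t^2\,\T[\phi_j\phi_l,g].\label{eq:d2}
\end{align}
We record three bounds for these terms. Since $\T[1,h]=i\lam e^{it\bra\xi}\F\big(Ve^{-it\bra D}\F^{-1}h\big)$, it follows from \eqref{eq:basic} that
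\begin{equation}\label{eq:T1}
\|\bra\xi^s\T[1,h]\|_2\les\ve_0\bra t^{-1}\|\bra\xi^sh\|_2,\qquad s=0,2 .
\end{equation}
Next, the mean value theorem gives
\begin{equation}\label{eq:null}
|\p_\xi^\alpha\phi_j(\xi,\eta)|\les\min(1,|\eta|)\qquad\text{for all }\alpha .
\end{equation}
So $m_j(\eta,\sigma)=|\eta|^{-1}\phi_j(\eta+\sigma,\eta)$ is bounded together with all its $\sigma$-derivatives. In these variables,
\[
\phi_j\wh V=2\pi m_j\wh\mu,\qquad\phi_j\phi_l\wh V=2\pi m_jm_l|\eta|\wh\mu,\qquad e^{it\phi}g(\sigma)=e^{it\bra\xi}\wh u(\sigma).
\]
Lemma \ref{lem:mult}, applied to $\bra{\eta+\sigma}^2m_j$ with $s=2$ and to $m_jm_l$ with $s=0$, therefore yields
\begin{align}
\|\bra\xi^2\T[\phi_j,g]\|_2&\les\|\mu\|_{H^2}\|u\|_{W^{6,\infty}},\label{eq:T2}\\
\|\T[\phi_j\phi_l,g]\|_2&\les\|\nabla\mu\|_2\|u\|_{W^{6,\infty}}.\label{eq:T3}
\end{align}

\medskip
\noindent\emph{Step 1: The Sobolev norm and the first weight.}
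Let
\[
E(t)=\ve_0+\|\bra\xi^ng\|_2+\|\bra\xi^2\nabla g\|_2 .
\]
By \eqref{eq:embed}, $E(0)\les\ve_0$. We estimate \eqref{eq:g} by \eqref{eq:tame}, and \eqref{eq:d1} by \eqref{eq:T1} and \eqref{eq:T2}. In view of \eqref{eq:apriori} and \eqref{eq:basic}, this gives
\begin{equation}\label{eq:Edot}
\|\bra\xi^n\p_tg\|_2+\|\bra\xi^2\nabla\p_tg\|_2\les\ve_0\bra t^{-1}E+\ve_0^{3/2}\bra t^{-1}\les\ve_0^{1/2}\bra t^{-1}E .
\end{equation}
For small $\ve_0$, Gronwall's inequality shows that $E(t)\les\ve_0\bra t^{\de_0}$.

\medskip
\noindent\emph{Step 2: The potential.}
Lemma \ref{lem:density}, Step 1 and \eqref{eq:basic} imply
\begin{equation}\label{eq:gradmu}
\|\mu\|_2+\bra t\|\nabla\mu\|_2\les\ve_0\bra t^{-1+\de_0}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\int|\eta|^{1-\de_0}|\wh V|\,d\eta=2\pi\int|\eta|^{-\de_0}|\wh\mu|\,d\eta
\les\left\|\frac{|\eta|^{-\de_0}}{1+\bra t|\eta|}\right\|_2\big(\|\mu\|_2+\bra t\|\nabla\mu\|_2\big).
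\]
The first factor is finite because $0<\de_0<1$, and by scaling it equals $C\bra t^{-1+\de_0}$. This proves \eqref{eq:Vhat}.

\medskip
\noindent\emph{Step 3: The second weight.}
In \eqref{eq:d2}, we bound the first term by \eqref{eq:T1} and the last by \eqref{eq:T3}. The symbols of the three middle terms are $O(|\eta|^{1-\de_0})$ by \eqref{eq:null}, so Young's convolution inequality applies to them. Using \eqref{eq:Vhat}, \eqref{eq:gradmu} and Step 1, we obtain
\begin{align*}
\|\nabla^2\p_tg\|_2&\les\ve_0\bra t^{-1}\|\nabla^2g\|_2+t\,\big\||\eta|^{1-\de_0}\wh V\big\|_1\,E+t^2\|\nabla\mu\|_2\|u\|_{W^{6,\infty}}\\
&\les\ve_0\bra t^{-1}\|\nabla^2g\|_2+\ve_0\bra t^{-1+3\de_0}.
\end{align*}
Gronwall's inequality gives $\|\nabla^2g\|_2\les\ve_0\bra t^{3\de_0}$. Inserting this in the last display and recalling \eqref{eq:Edot}, we get \eqref{eq:energy}. \qed

\section{Modified scattering: Proof of Theorem \ref{thm:main}}
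Define the corrected profile
\[
G(t,\xi)=e^{-iB(t,\xi)}g(t,\xi).
\]
We check below that the real function $B$ is well defined.

\begin{prop}\label{prop:scat}
Under the a priori assumption, for $0\le t_1\le t_2\le T$,
\[
\big\|\bra\xi^k\big(G(t_2)-G(t_1)\big)\big\|_\infty\les\ve_0\bra{t_1}^{-\frac15}.
\]
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\overline{u(-t)}$ also solves the equation, so it suffices to consider $t\ge0$. By \eqref{eq:coulomb} and \eqref{eq:tame}, the trilinear map
\[
(w_1,w_2,w_3)\mapsto\big(|x|^{-1}*(w_1\overline{w_2})\big)w_3
\]
is bounded on $H^n$. It is also bounded on $\F^{-1}X=\{w\in H^n:|x|^2w\in L^2\}$, since the weight can be put on $w_3$. The group $e^{-it\bra D}$ is strongly continuous on both spaces. Picard iteration therefore gives uniqueness in $C([0,T];H^n)$, and a solution on a maximal interval $[0,T^*)$ with $g\in C^1([0,T^*);X)$. If $T^*<\infty$, then $\|g(t)\|_X$ is unbounded as $t\to T^*$.

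The left side of \eqref{eq:apriori} is continuous in $t$, and it is $O(\ve_0)$ at $t=0$. Suppose that \eqref{eq:apriori} holds on $[0,T]$, where $T<T^*$. Since $|g|=|G|$ and $G(0)=\wh{u_0}$, Proposition \ref{prop:scat} and \eqref{eq:embed} give $\|\bra\xi^kg(t)\|_\infty\les\ve_0$. As $k\ge10$, Proposition \ref{prop:decay} and \eqref{eq:energy} then imply
\[
\|u(t)\|_{H^2}+\bra t\|u(t)\|_{W^{6,\infty}}\les\ve_0+\ve_0\bra t^{-\frac18+3\de_0}\les\ve_0\qquad\text{on }[0,T].
\]
For small $\ve_0$ this is a strict improvement of \eqref{eq:apriori}. By continuity, \eqref{eq:apriori} holds on all of $[0,T^*)$. Now \eqref{eq:energy} forces $T^*=\infty$, and the last display is \eqref{eq:decay}.

By Proposition \ref{prop:scat}, $G(t)$ converges to some $G_\infty$, with
\[
\|\bra\xi^k(G(t)-G_\infty)\|_\infty\les\ve_0\bra t^{-\frac15}.
\]
Since $\wh u=e^{iB}e^{-it\bra\xi}G$, this is \eqref{eq:scat} with $u_\infty=\F^{-1}G_\infty\in L^2$.
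\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scat}]
\emph{Step 1: Reduction to the potential along a ray.}
Let
\[
r(t,\xi)=\p_tg(t,\xi)-i\lam V\big(t,tv(\xi)\big)g(t,\xi).
\]
By \eqref{eq:g} and Fourier inversion for $V$,
\[
r=\frac{i\lam}{(2\pi)^2}\int\wh V(\eta)\Big[e^{it\phi(\xi,\eta)}g(\xi-\eta)-e^{itv(\xi)\cdot\eta}g(\xi)\Big]d\eta .
\]
Taylor's formula gives $|\phi(\xi,\eta)-v(\xi)\cdot\eta|\les|\eta|^2$, so
\[
\big|e^{it\phi}-e^{itv(\xi)\cdot\eta}\big|\les\min(1,t|\eta|^2)\le\bra t^{\frac12}|\eta|^{1-\de_0}.
\]
Since $H^2\subset C^{1-\de_0}$, the expression in square brackets is $O\big(\bra t^{1/2}|\eta|^{1-\de_0}\|g\|_X\big)$. Proposition \ref{prop:energy} now gives
\[
|r|\les\ve_0\bra t^{-\frac32+5\de_0}.
\]
On the other hand, the definition of $r$, together with \eqref{eq:embed}, \eqref{eq:basic} and \eqref{eq:energy}, gives
\[
\bra\xi^{\frac n2}|r|\les\|\p_tg\|_X+\|V\|_\infty\|g\|_X\les\ve_0\bra t^{-1+3\de_0}.
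\]
Taking the geometric mean of these two bounds, we find
\begin{equation}\label{eq:r}
\bra\xi^k|r(t,\xi)|\les\ve_0\bra t^{-\frac54+4\de_0}\le\ve_0\bra t^{-\frac65}.
\end{equation}
Because $V$ is real, it follows that
\begin{equation}\label{eq:gbound}
\bra\xi^k|g(t,\xi)|\le\bra\xi^k|\wh{u_0}(\xi)|+\int_0^t\bra\xi^k|r(s,\xi)|\,ds\les\ve_0 .
\end{equation}

\medskip
\noindent\emph{Step 2: Comparison with the classical density.}
For $t>0$, let $\nu(x)\,dx$ be the image of the measure $(2\pi)^{-2}|g(t,\sigma)|^2d\sigma$ under the map $\sigma\mapsto tv(\sigma)$. Explicitly, $\nu(x)=0$ for $|x|\ge t$, and
\[
\nu\big(tv(\sigma)\big)=(2\pi t)^{-2}\bra\sigma^4|g(t,\sigma)|^2 .
\]
By \eqref{eq:gbound}, $\|\nu\|_1\les\ve_0^2$ and $\|\nu\|_\infty\les\ve_0^2t^{-2}$. Moreover,
\[
\big(|x|^{-1}*\nu\big)\big(tv(\xi)\big)=\frac{\Phi(t,\xi)}t,\qquad\text{where}\quad\Phi(t,\xi)=\frac1{(2\pi)^2}\int\frac{|g(t,\sigma)|^2}{|v(\xi)-v(\sigma)|}\,d\sigma .
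\]
Thus \eqref{eq:coulomb} gives $0\le\Phi\les\ve_0^2$. In particular $B$ is well defined, and
\[
\p_tB=\lam\bra t^{-1}\rho(t^{-\frac2n}\xi)\,\Phi .
\]
We claim that
\begin{equation}\label{eq:VPhi}
\big|V\big(t,tv(\xi)\big)-t^{-1}\Phi(t,\xi)\big|\le\big\||x|^{-1}*(\mu-\nu)\big\|_\infty\les\ve_0t^{-\frac54}\qquad\text{for }t\ge1 .
\end{equation}
We have $\wh\nu(\eta)=(2\pi)^{-2}\int e^{-itv(\sigma)\cdot\eta}|g(\sigma)|^2d\sigma$. Compare this with \eqref{eq:muhat}, using Taylor's formula for the phase and $\|g(\cdot+\eta)-g\|_2\le|\eta|\|\nabla g\|_2$. By \eqref{eq:gbound} and \eqref{eq:energy},
\[
|\wh\mu(\eta)-\wh\nu(\eta)|\les t|\eta|^2\|g\|_2^2+|\eta|\|\nabla g\|_2\|g\|_2\les\ve_0^2\big(t|\eta|^2+t^{\frac14}|\eta|\big).
\]
Let $P_s(x)=\frac s{2\pi}(s^2+|x|^2)^{-3/2}$ be the Poisson kernel. Then
\[
\|P_s\|_1=1,\qquad\wh{P_s}(\eta)=e^{-s|\eta|},\qquad|x|^{-1}=2\pi\int_0^\infty P_s(x)\,ds .
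\]
Split the last integral at $s=\ell$. The part $s<\ell$ has $L^1$ norm $2\pi\ell$, and the part $s>\ell$ has Fourier transform $2\pi|\eta|^{-1}e^{-\ell|\eta|}$. Hence
\begin{align*}
\big\||x|^{-1}*(\mu-\nu)\big\|_\infty&\les\ell\big(\|\mu\|_\infty+\|\nu\|_\infty\big)+\int\frac{e^{-\ell|\eta|}}{|\eta|}|\wh\mu-\wh\nu|\,d\eta\\
&\les\ve_0\big(\ell t^{-2}+t\ell^{-3}+t^{\frac14}\ell^{-2}\big).
\end{align*}
The choice $\ell=t^{3/4}$ gives \eqref{eq:VPhi}.

\medskip
\noindent\emph{Step 3: Conclusion.}
By the definitions of $G$ and $r$,
\[
e^{iB}\p_tG=r+i\big(\lam V(t,tv(\xi))-\p_tB\big)g .
\]
The coefficient of $g$ is bounded for $t\le1$. For $t\ge1$, \eqref{eq:VPhi} and $t^{-1}-\bra t^{-1}\les t^{-3}$ show that
\[
\big|\lam V(t,tv(\xi))-\p_tB\big|\les t^{-\frac54}+t^{-1}\mathbf 1_{\{|\xi|\ge t^{2/n}\}} .
\]
Where $|\xi|\ge t^{2/n}$, we use \eqref{eq:embed} and \eqref{eq:energy} to get
\[
\bra\xi^k|g|\les\bra\xi^{-\frac n4}\|g\|_X\les\ve_0t^{-\frac12+3\de_0}.
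\]
Together with \eqref{eq:r} and \eqref{eq:gbound}, these bounds give $\bra\xi^k|\p_tG|\les\ve_0\bra t^{-6/5}$ for $0<t\le T$. Integrating from $t_1$ to $t_2$ completes the proof.
\end{proof}

\end{document}
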